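\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Monge--Amp\`ere masses]{Monge--Amp\`ere masses on products of complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a product of two compact complex surfaces has bounded Monge--Amp\`ere masses if and only if one factor is K\"ahler. Only the hypothetical class VII surfaces with no global spherical shell are excluded. We also decide the question for all Oeljeklaus--Toma threefolds.
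\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$, and write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Following Guedj--Lu \cite{GL} and Boucksom--Guedj--Lu \cite{BGL}, we say that $X$ has the \emph{bounded mass property} if
\begin{equation}\label{bm}
\sup\Big\{\int_X(\omega+dd^cu)^n:\ u\in C^\infty(X),\ \omega+dd^cu>0\Big\}<\infty .
\end{equation}
This does not depend on $\omega$. It says that the constant $b$ in the equation $(\omega+dd^cu)^n=e^{f+b}\omega^n$, solved by Cherrier \cite{C} and Tosatti--Weinkove \cite{TW}, is bounded above when $\int_Xe^f\omega^n=1$.

If $X$ is K\"ahler, \eqref{bm} follows from Stokes' theorem. It holds on every surface, by the existence of Gauduchon metrics \cite{G}. Chiose \cite{Chi} determined the metrics for which the mass is constant. Guedj--Lu \cite{GL} proved that \eqref{bm} is a bimeromorphic invariant, and Angella--Guedj--Lu \cite{AGL} proved it for threefolds with $dd^c\omega\ge0$. It is the standing hypothesis of the theory of non-pluripolar products in \cite{BGL}; see also \cite{Li}.

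Boucksom--Guedj--Lu asked whether \eqref{bm} always holds. Recently Xia--Zhang \cite{XZ} showed that it fails on a Hopf threefold. They use its elliptic fibration and the heat kernel of the fibre. This leaves the problem of deciding which manifolds have the property.

We solve this problem for products of surfaces. Call a compact complex surface \emph{classical} unless its minimal model is of class VII, has $b_2>0$, and contains no global spherical shell. The global spherical shell conjecture says that every surface is classical. Our main result is the following.

\begin{theorem}\label{main}
Let $S_1,S_2$ be classical compact complex surfaces. Then $S_1\times S_2$ has the bounded mass property if and only if $S_1$ or $S_2$ is K\"ahler.
\end{theorem}

Thus a classical surface is K\"ahler exactly when its square satisfies \eqref{bm}, and \eqref{bm} is not preserved by products. Every product of surfaces has a metric with $dd^c\omega=0$. So this condition, which implies \eqref{bm} in dimension three, does not imply it in dimension four.

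The method also applies to the manifolds that Oeljeklaus--Toma \cite{OT} attach to a number field with $s\ge1$ real and $2t\ge2$ non-real embeddings, together with a group $\mathcal U$ of units of rank $s$. Their dimension is $s+t$. When $s=1$ we denote by $\lambda>1$ the generator of $\mathcal U$.

\begin{theorem}\label{ot}
An Oeljeklaus--Toma manifold does not have the bounded mass property if $s\geq2$, or if $s=1$ and $\lambda$ has a conjugate $\mu$ with $\lambda^{-1/2}<|\mu|<1$. An Oeljeklaus--Toma threefold has the property if and only if $s=1$ and $\lambda$ is not a Pisot number.
\end{theorem}

For $t=1$ these manifolds have no proper subvarieties of positive dimension \cite{OV}, so neither a fibration nor a subvariety is needed for \eqref{bm} to fail. The remaining manifolds with $s=1$ and $t\ge3$ are not treated here.

As in \cite{AGL} and \cite{XZ}, we express the excess of mass as a Dirichlet integral with weight $dd^c\omega^{n-2}$. The new point is the source of the energy. We take a large piece of a hypersurface $D$ in a covering of $X$, and a logarithmic pole of small weight along $D$, cut off at a variable depth $v$. The energy of this function is governed by the mass of $dd^cv$ on $D$, which can be much larger than the volume of $D$. This is reminiscent of the failure of B\'ezout's inequality found by Cornalba--Shiffman \cite{CS}. The difficulty is to sum over the deck group without losing positivity. Most of the negative part lies in a very thin tube around $D$, and we perturb $D$ so that at most $n$ translates of this tube meet at a point.

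Section 2 contains the preliminary lemmas. In Section 3 we derive from \eqref{bm} an estimate on hypersurfaces. Theorem \ref{ot} is proved in Section 4, and Theorem \ref{main} in Section 5.

\section{Preliminaries}

Throughout, $X=\widetilde X/\Gamma$, where $\widetilde X$ is a connected Galois covering. Norms, distances and volumes refer to the lift of $\omega$. An orbit is an orbit of $\Gamma$, and $N_r$ is the open $r$-neighbourhood of a set $N$. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Masses and local estimates}
We use Bedford--Taylor products \cite{BT}. Products of positive currents of the form $\theta+dd^cu$, with $\theta$ smooth and $u$ bounded, are positive. The supremum in \eqref{bm} is unchanged if bounded $\omega$-psh functions are allowed. See \cite[\S1.5 and \S2.1]{BGL}. Expanding $(\omega+(K\omega+dd^cu))^n$, we see that \eqref{bm} implies
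\begin{equation}\label{m2}
\int_X(K\omega+dd^cu)^2\wedge\omega^{n-2}\le C(K)
\end{equation}
for all bounded $K\omega$-psh functions $u$.

If $X$ satisfies \eqref{bm}, so does an unramified covering $\pi:X'\to X$ of finite degree $d$. Indeed, for a $\pi^*\omega$-psh function $u$ we have $(d\cdot\omega+dd^c\pi_*u)^n\ge\pi_*(\pi^*\omega+dd^cu)^n$.

The next lemma collects the compactness of psh functions, Skoda's uniform integrability theorem and the Chern--Levine--Nirenberg inequality; see \cite[Chapter III]{De} and \cite{GZ}. The constants do not depend on $p$, because $X$ is compact.

\begin{lemma}\label{local}
Given $r,K>0$, there are $C,\alpha>0$ and $q>1$ with the following property. Let $g\le0$ be $K\omega$-psh on $B(p,2r)\subset\widetilde X$, and suppose that $\sup_Bg\ge-K$, where $B=B(p,r)$. Then
\[
\int_B\big(e^{\alpha|g|}+|dg|^q\big)\omega^n+\int_B(K\omega+dd^cg)\wedge\omega^{n-1}\le C .
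\]
Moreover $\int_B|g|\,(\omega+dd^cv)\wedge\omega^{n-1}\le C$ for every $\omega$-psh function $v$ on $B(p,2r)$ with $|v|\le1$.
\end{lemma}

\subsection{General position}

\begin{lemma}\label{generic}
Given $r>0$ and $d\geq1$, there is $C_1$ with the following property. Let $N\subset\widetilde X$ be compact, let $U\supset N_{2r}$ be open, and let $L\ge1$. Suppose that $N$ is covered by at most $e^L$ balls of radius $r$. Let $P:U\to\C$ and $Z:U\to\C^d$ be holomorphic, with $|P|,|Z|\le e^L$. Assume that
\[
|Z(p)-Z(p')|\ge e^{-L}
\]
for distinct points $p,p'$ of $\{|P|\le e^{-L}\}$ in the same orbit. Then there is a polynomial $Q$, with $|Q(\zeta)|\le e^{-2L}$ for $|\zeta|\le e^L$, such that each orbit has at most $n$ points in
\[
N\cap\{|P+Q(Z)|\le e^{-C_1L}\}.
\]
\end{lemma}

\begin{proof}
Give the polynomials of degree at most $n$ the Euclidean norm of their coefficients in the variable $e^{-L}\zeta$. Choose $Q$ uniformly at random in the ball of radius $ce^{-2L}$, with $c$ so small that the required bound on $Q$ holds. Put $P'=P+Q(Z)$ and $\rho=e^{-C_1L}$. By Cauchy's estimate, $|dP'|\le Ce^L$ on $N_r$.

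Take a $c\rho e^{-L}$-net of $X$ with at most $C(e^L/\rho)^{2n}$ points. If the conclusion fails for $Q$, there are distinct points $p_0,\dots,p_n\in N_r$ over one point of the net with $|P'(p_j)|\le2\rho$. These points lie in $\{|P|\le e^{-L}\}$. Over each point of the net there are at most $Ce^{(n+1)L}$ tuples in $N_r$.

Fix such a tuple in $\{|P|\le e^{-L}\}$, and let $\zeta_j=Z(p_j)$. The polynomials
\[
\prod_{i\ne j}\frac{\langle\zeta-\zeta_i,\zeta_j-\zeta_i\rangle}{|\zeta_j-\zeta_i|^2}
\]
show that $Q\mapsto(Q(\zeta_j))_j\in\C^{n+1}$ has a right inverse of norm at most $e^{CL}$. So the probability that $|P'(p_j)|\le2\rho$ for all $j$ is at most $(e^{CL}\rho)^{2n+2}$. The total probability of failure is at most $e^{CL}\rho^2$, with $C$ independent of $C_1$. This is less than $1$ for large $C_1$.
\end{proof}

\subsection{A cut-off function}
We use the following remark. Suppose that finitely many continuous functions $v_i\le0$ satisfy $dd^cv_i\ge-(\Lambda|v_i|+\varepsilon)\omega$, with $\varepsilon>0$. Then their maximum satisfies the same inequality with $2\varepsilon$ in place of $\varepsilon$. Indeed, near a point only the $v_i$ which attain the maximum at that point matter.

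For an integer $m\ge2$ let $\theta_m$ be the convex function equal to $0$ for $x\le1$, to $(x-1)^m/m$ for $1\le x\le2$, and to $x-2+1/m$ for $x\ge2$.

\begin{lemma}\label{cutoff}
Let $\tau=\min\tau_i$, where the $\tau_i$ are finitely many pluriharmonic functions on an open set, and $|d\tau_i|\le K$ on $\{\tau_i<3\}$. For $m\ge m(K)$ the function $v=-m^{-2}\theta_m(\tau)$ satisfies
\[
dd^cv\ge-\min\big\{\tfrac12,\ C(K)(m^2|v|+2^{-m})\big\}\,\omega .
\]
\end{lemma}

\begin{proof}
We have $\theta_m''\le m$, and $\theta_m''=0$ outside $[1,2]$. Treating $x\ge3/2$ and $x\le3/2$ separately gives $\theta_m''\le4m^2\theta_m+4m2^{-m}$. Since $dd^c\theta_m(\tau_i)=\theta_m''(\tau_i)\,d\tau_i\wedge d^c\tau_i$, each function $-m^{-2}\theta_m(\tau_i)$ satisfies the inequality. Their maximum is $v$.
\end{proof}

\section{The estimate on hypersurfaces}

In this section we show that \eqref{bm} bounds the Laplacian of suitable functions on pieces of hypersurfaces of $\widetilde X$.

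\begin{theorem}\label{key}
Suppose that $n\ge3$ and that $X$ has the bounded mass property. Given $r,K>0$, there is $C_2$ with the following property. Let $A,L,\ell\ge1$ and $\nu,\eta\in(0,1]$ satisfy $A\le e^L$ and $C_2\nu L\le\eta$. Let $N\subset\widetilde X$ be compact, and let $g,v\le0$ be quasi-psh functions on $N_{2r}$ with $\supp g\cap\supp v\subset N$. Assume that
\begin{enumerate}
\item[(a)] $N$ is covered by at most $A$ balls of radius $r$ centred in $N$, on each of which $\sup g\ge-K$;
\item[(b)] $dd^cg=[D]+\Theta$, where $D$ is an effective real divisor, $\Theta$ is smooth, $|\Theta|\le K$ and $\nu|\Theta|\le K/A$;
\item[(c)] $v$ is $\omega$-psh and locally Lipschitz, $|dv|\le e^L$, and $dd^cv\ge-\eta\omega$ on $\{v>-2\eta\}$;
\item[(d)] each orbit has at most $n$ points in $N\cap\{g\le-\ell\}$, and $dd^cv\ge-A^{-1}\omega$ on $\{v>-\nu\ell\}$.
\end{enumerate}
Then $\int_{D\cap N}\omega^{n-1}\le C_2A$, and
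\begin{equation}\label{keyineq}
\int_{D\cap N}(\omega+dd^cv)\wedge\omega^{n-2}\le\int_{D\cap N}\omega^{n-1}+C_2\big(\nu^{-1}+\eta A\big).
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from (a), (b) and Lemma \ref{local}. Put $\Xi=dd^c\omega^{n-2}$. The restriction of $v$ to $D$ is supported in $N$. By Stokes' theorem, \eqref{keyineq} is therefore equivalent to
\begin{equation}\label{goal}
\nu\int_Dv\,\Xi\le C_2(1+\nu\eta A).
\end{equation}
Let $\phi=\max(\nu g,v)$. This function is Lipschitz, equals $v$ near $D$, and is supported in $N$. We extend it by zero, and estimate
\[
I=\int_{\widetilde X}(dd^c\phi)^2\wedge\omega^{n-2}
\]
from both sides.

\textbf{Step 1: $I\le C$.}
By (d) and compactness, some neighbourhood of $N\cap\{g\le-\ell\}$ meets each orbit in at most $n$ points. Let $\chi_2$ be a smooth cut-off function supported in it, and equal to $1$ near $N\cap\{g\le-\ell\}$. Let $\chi_1$ be a smooth cut-off function supported in $N_r$ and equal to $1$ near $N$.

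At a point where $\nu g\le v$ and $g>-\ell$ we have $v>-\nu\ell$. Hence (b), (c) and (d) give
\[
S:=b\,\omega+dd^c\phi\ge0,\qquad\text{where } b=CA^{-1}\chi_1+\chi_2 .
\]
An orbit has at most $CA$ points in $N_r$, so $\sum_{\gamma\in\Gamma}b\circ\gamma\le C_3$. The function $u=\sum_\gamma\phi\circ\gamma$ descends to $X$, and $C_3\omega+dd^cu\ge\sum_\gamma\gamma^*S$. Mixed products of these positive currents are positive. Thus \eqref{m2} yields
\[
\int_{\widetilde X}S^2\wedge\omega^{n-2}\le\int_X(C_3\omega+dd^cu)^2\wedge\omega^{n-2}\le C .
\]
Finally $(dd^c\phi)^2=S^2-2b\,\omega\wedge S+b^2\omega^2$, and $\int_{\widetilde X}b^2\omega^n\le C_3^2\int_X\omega^n$. So $I\le C$.

\textbf{Step 2: the lower bound.}
Let $h=\phi-\nu g=\max(v-\nu g,0)$. Then $0\le h\le\nu|g|$, and $d\phi\wedge d^ch=dv\wedge d^ch$ almost everywhere. Since $\Xi$ is closed,
\begin{align*}
I&=\int\phi\,dd^c\phi\wedge\Xi=-\int d\phi\wedge d^c\phi\wedge\Xi\\
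&=-\nu\int d\phi\wedge d^cg\wedge\Xi-\int dv\wedge d^ch\wedge\Xi\\
&=\nu\int_Dv\,\Xi+\nu\int\phi\,\Theta\wedge\Xi-\int dv\wedge d^ch\wedge\Xi .
\end{align*}
All the integrands are supported in $N$. By Lemma \ref{local}, $\int|\phi|\,\omega^n\le\nu\int_N|g|\,\omega^n\le C\nu A$. So the second term is bounded, by (b).

For the third term write $v=v_1+v_2$, with $v_1=\max(v,-\eta)$. By (c), $v_1/\eta$ is $\omega$-psh and takes values in $[-1,0]$. We integrate by parts, first with $\min(h,j)$ in place of $h$, and then let $j\to\infty$. Lemma \ref{local} gives
\[
\Big|\int dv_1\wedge d^ch\wedge\Xi\Big|\le C\nu\int_N|g|\,(2\eta\omega+dd^cv_1)\wedge\omega^{n-1}\le C\nu\eta A .
\]
The form $dv_2\wedge d^ch$ vanishes almost everywhere outside $N\cap\{\nu g<v<-\eta\}$. This set has volume at most $CAe^{-\alpha\eta/\nu}$, and on it the form is bounded by $Ce^L(e^L+|dg|)$. H\"older's inequality gives
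\[
\Big|\int dv_2\wedge d^ch\wedge\Xi\Big|\le CAe^{2L}e^{-\alpha(1-1/q)\eta/\nu}\le C
\]
when $C_2$ is large. Together with Step 1, these estimates prove \eqref{goal}.
\end{proof}

\section{Oeljeklaus--Toma manifolds}

In this section we prove Theorem \ref{ot}. Let $\sigma_1,\dots,\sigma_s$ be the real embeddings of the number field, and let $\sigma_{s+1},\dots,\sigma_{s+t}$ represent the other ones up to conjugation. The group $\mathcal U$ consists of totally positive units, and $(\log\sigma_j)_{j\le s}$ maps it isomorphically onto a lattice of $\mathbb R^s$. We have $X=(\HH^s\times\C^t)/\Gamma$, where $\Gamma$ is generated by the translations by algebraic integers and the multiplications by $\mathcal U$ \cite{OT}. We use coordinates $z_j=x_j+\sqrt{-1}y_j$ and $w_k$.

Define $b_{jk}$ by $|\sigma_{s+k}(u)|^2\prod_j\sigma_j(u)^{b_{jk}}=1$ for $u\in\mathcal U$. These units have norm one, so $\sum_kb_{jk}=1$. The metric
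\begin{equation}\label{otmetric}
\omega=\sqrt{-1}\sum_jy_j^{-2}dz_j\wedge d\bar z_j+\sqrt{-1}\sum_k\Big(\prod_jy_j^{b_{jk}}\Big)dw_k\wedge d\bar w_k
\end{equation}
is invariant. Its volume density is a constant multiple of $\prod_jy_j^{-1}$.

If $T\ge2$ and $T^{-1}\le y_j(p)\le T$ for all $j$, then in the Euclidean norm
\begin{equation}\label{sep}
|p-\gamma p|\ge T^{-C}\qquad\text{for all }\gamma\in\Gamma\setminus\{1\}.
\end{equation}
Indeed, on a fixed compact set the left side has a positive lower bound. We can move $p$ into that set by an element of $\Gamma$ whose linear part has norm at most $T^C$.

\begin{proof}[Proof of Theorem \ref{ot}]
Suppose that $X$ is as in the first assertion and satisfies \eqref{bm}. Let $T$ be large, and let $R$ be a large fixed power of $T$. Constants do not depend on $T$. We define functions $P,h,\tau$, and put
\[
U=\{h|P|<\tfrac12,\ \tau>\tfrac12\},\qquad N=\{h|P|\le\tfrac14,\ \tau\ge1\}.
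\]

\textbf{Case 1: $s\ge2$.} Let $P=z_1+\dots+z_s-\sqrt{-1}$, $h=1$, and
\[
\tau=T\min\big\{y_j\ (j\le s),\quad 2\pm x_j/R\ (j<s),\quad 2\pm\re w_k/R,\quad 2\pm\im w_k/R\big\}.
\]
With $V=R^{s-1+2t}$ we have $\vol(U)\le CV(\log T)^s$.

\textbf{Case 2: $s=1$.} The hypothesis says that, after reordering, $b=b_{11}\in(0,1)$. In particular $t\ge2$. Let $P=w_1$, $h=y^{b/2}$, and
\[
\tau=T\min\big\{y,\quad y/|z|^2,\quad 2\pm\re w_k/R\ (k\ge2),\quad 2\pm\im w_k/R\ (k\ge2)\big\}.
\]
Note that $y/|z|^2=\im(-1/z)$. With $V=R^{2t-2}$ we have
\[
\vol(U)\le CV\int_{1/(2T)}^{2T}\sqrt{Ty}\ y^{-b-1}dy\le CVT^{\max(b,1-b)}\log T .
\]

In both cases $\vol(U)\le CVT^{1-\kappa}$ for some $\kappa\in(0,1)$. On $U$ we have $(2T)^{-1}\le y_j\le2T$ and $c\le h|dP|\le C$. The first and second derivatives of $\log h$ are bounded. If $R$ is a sufficiently large power of $T$, then $\tau$ satisfies the hypothesis of Lemma \ref{cutoff} on $U$. It follows that $N_{3r}\subset U$ for a fixed $r>0$, and that $N$ is covered by at most $A=CVT^{1-\kappa}$ balls of radius $r$ centred in $N$.

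By \eqref{sep}, Lemma \ref{generic} applies with $Z=(z,w)$ and with $L$ any sufficiently large multiple of $\log T$. It gives $P'=P+Q$, where $Q$ and $dQ$ are bounded on $N_{2r}$ by as high a negative power of $T$ as we wish. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta(x)=0$ for $x\ge-4$ and $\vartheta(x)=x+5$ for $x\le-6$. Set
\[
g=\vartheta\big(\log(h^2|P'|^2)\big),\qquad v=-m^{-2}\theta_m(\tau),\qquad m=\lceil2\log A\rceil .
\]
We apply Theorem \ref{key} with $D=\operatorname{div}P'$, $\eta=1$, $\ell=C\log T$ and $\nu^{-1}=A(\log T)^4$. Conditions (a) and (b) follow from $c\le h|dP'|\le C$. Conditions (c) and (d) follow from Lemmas \ref{generic} and \ref{cutoff}, since $m^2\nu\ell+2^{-m}=o(1/A)$. We obtain
\begin{equation}\label{otupper}
\int_{D\cap N}(\omega+dd^cv)\wedge\omega^{n-2}\le CVT^{1-\kappa}(\log T)^4 .
\end{equation}

For a lower bound, restrict the coordinates that are divided by $R$ in the definition of $\tau$ to $(-R/2,R/2)$. In Case 1, restrict $y$ to a small fixed neighbourhood of a point with $\sum y_j=1$ and $0<y_1=y_2<y_j$ for $j\ge3$. In Case 2, restrict $z$ to a small fixed neighbourhood of $\sqrt{-1}$. On this region $\omega$ is uniformly equivalent to the Euclidean metric, and $D$ is a graph which is $C^1$-close to $\{P=0\}$. Moreover
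\[
dd^cv=\tfrac12m^{-2}T\,dd^c|F|,
\]
where $F=y_1-y_2$ in Case 1 and $F=y-y/|z|^2$ in Case 2. The function $F$ is pluriharmonic, its differential along $D$ has norm at least $c$, and its zero set in this part of $D$ has measure at least $cV$. So the left side of \eqref{otupper} is at least $cm^{-2}TV$. This is a contradiction for large $T$.

It remains to consider threefolds with $s=1$ and $t=2$. Here $b_{11}+b_{12}=1$. If $\lambda$ is a Pisot number, both exponents are positive, and Case 2 applies. Otherwise neither exponent lies in $(0,1)$. Then the functions $y^{b_{1k}}$ are subharmonic, so $dd^c\omega\ge0$, and \eqref{bm} holds by \cite{AGL}. Indeed, for $\sup u=0$,
\[
\int_X(\omega+dd^cu)^3=\int_X\omega^3+3\int_Xu\,dd^c\omega^2-3\int_Xdu\wedge d^cu\wedge dd^c\omega\le C .\qedhere
\]
\end{proof}

\section{Products of surfaces}

In this section we prove Theorem \ref{main}. We first construct suitable functions on each factor.

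\subsection{Funnels}

\begin{definition}
A \emph{funnel} for a compact surface $S$ consists of an infinite cyclic covering $\widetilde S$ with generator $\gamma$, an open set $U\subset\widetilde S$, and a holomorphic map $Z$ from a neighbourhood of $\overline U$ to $\C^d$, such that
\begin{enumerate}
\item $\gamma\overline U\subset U$, and the layers $E_j=\gamma^jU\setminus\gamma^{j+1}U$, $j\in\mathbb Z$, are relatively compact and cover $\widetilde S$;
\item $|Z|=1$ on $\partial U$, while $|Z|<1$ and $|Z\circ\gamma|\le e^{-2}|Z|$ on $U$;
\item every linear form in $Z$ has a zero in each $E_j$, $j\ge0$;
\item one of the following holds on $U$:
\begin{enumerate}
\item[(A)] there is a holomorphic $f\not\equiv0$ which has a zero, with $|f|\le|Z|$ and $f\circ\gamma=\mu f$, where $0<|\mu|<1$;
\item[(B)] $|Z\circ\gamma|\le|Z|^2$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{lemma}\label{list}
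A minimal classical non-K\"ahler surface has a finite unramified covering which has a funnel, or is an Inoue surface of type $S^0$ or $S^+$.
\end{lemma}

\begin{proof}
We use the classification of surfaces; see \cite{BHPV}, \cite{W} for the elliptic case, and \cite{In}, \cite{Te} for class VII with $b_2=0$. After a finite unramified covering, the surface is one of the following: a principal elliptic bundle with odd $b_1$, a primary Hopf surface, a surface with $b_2>0$ and a global spherical shell, or an Inoue surface of type $S^0$ or $S^+$. We are free to replace $\gamma$ by a power.

An elliptic bundle as above is the quotient of the complement of the zero section in a line bundle $\mathcal L$ of negative degree by a homothety of modulus less than $1$ \cite[V.5]{BHPV}. Let $Z$ be a basis of sections of a very ample power of $\mathcal L^{-1}$. Take $U=\{|Z|<1\}$, and let $f$ be a component of $Z$. A linear form in $Z$ vanishes on a fibre, so we get a funnel of type (A).

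The next two kinds of surfaces have the following description \cite{Ka}, \cite{Dl}. Let $B\subset\C^2$ be the unit ball. There are a composition $\pi:\widehat B\to B$ of blow-ups over $0$, which is the identity for Hopf surfaces, and a holomorphic embedding $\sigma:\overline B\to\widehat B$ with $\pi\sigma(0)=0$. The covering $\widetilde S$ is a chain of copies $E_j$ of $\widehat B\setminus\sigma(B)$, glued by $\sigma\pi$. Put $F=\pi\sigma$ and $U=\bigcup_{j\ge0}E_j$, and let $Z=F^j\pi$ on $E_j$. Then $Z$ is holomorphic and $Z\circ\gamma=F\circ Z$.

The Schwarz lemma gives (2) for a power of $\gamma$. If $\pi$ is not the identity, its exceptional divisor is not contained in $\sigma(B)$, so $Z$ itself has a zero in each layer of $U$. For a Hopf surface, each line through $0$ meets every layer. This gives (3).

If $dF(0)$ is nilpotent, then $|F^2(\zeta)|\le|\zeta|^2$ by the Schwarz lemma, which gives (B). Otherwise let $\mu$ be an eigenvalue of largest modulus, and let $l\ne0$ be a linear form with $l\circ dF(0)=\mu l$. We have $l\circ F-\mu l=O(|\zeta|^2)$, and $|F^j|\le C_\varepsilon(|\mu|+\varepsilon)^j$ for every $\varepsilon>0$. So $\mu^{-j}\,l\circ F^j$ converges uniformly on $B$ to a bounded eigenfunction $f_0$, with $f_0(0)=0$ and $df_0(0)=l$. A small multiple of $f_0\circ Z$ satisfies (A).
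\end{proof}

On a surface with a funnel we fix a metric with $dd^c\omega=0$. Let $\sigma$ now denote a smooth function with values in $[0,1]$, equal to $0$ outside $U$ and to $1$ on $\gamma U$. Put
\[
\mathfrak d=-\int_{\widetilde S}dd^c\sigma\wedge\omega .
\]
This is Gauduchon's degree of a flat line bundle attached to the covering. If a smooth function $u$ equals $0$ on $E_j$ for $j\ll0$, and equals a constant $-H$ on $E_j$ for $j\gg0$, then Stokes' theorem gives
\begin{equation}\label{flux}
\int_{\widetilde S}dd^cu\wedge\omega=H\mathfrak d .
\end{equation}

Choose a smooth nondecreasing $\vartheta_0$ with $\vartheta_0(x)=0$ for $x\ge-\frac14$ and $\vartheta_0(x)=x+\frac12$ for $x\le-1$. Let $\psi=\vartheta_0(\log|Z|)$ on $U$, and $\psi=0$ elsewhere. Choose a smooth convex $\vartheta_1$ with $\vartheta_1(x)=\max(x,0)$ for $|x|\ge1$. For $k\geq2$ put $\psi_k=\vartheta_1(\psi+k)-k$. This function is smooth, takes values in $[-k,0]$, and is psh on $\gamma U$. It satisfies
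\begin{equation}\label{psik}
\begin{gathered}
dd^c\psi_k\ge-C\omega,\qquad |d\psi_k|+|dd^c\psi_k|\le Ce^{2k},\\
\psi_k\le-j/2\ \text{ on }E_j\ (1\le j\le k),\qquad\psi_k=-k\ \text{ on }\gamma^kU .
\end{gathered}
\end{equation}

\begin{lemma}\label{area}
We have $\mathfrak d>0$. Let $h$ be holomorphic on $U$, with $|h|\le1$, and suppose that $h$ tends uniformly to a constant $h_\infty\ne0$ on $E_i$ as $i\to\infty$. Then for $j\ge j_0$,
\[
\Big|\int_{\operatorname{div}h\,\cap\,\gamma^jU}\omega+2\mathfrak d\log|h_\infty|\Big|\le C_4\Big(1-\log\sup_{E_j}|h|\Big),
\]
where $j_0$ and $C_4$ depend only on the funnel and on $\omega$.
\end{lemma}

\begin{proof}
By Crofton's formula, $dd^c\log|Z|^2$ is the average of the divisors of the linear forms in $Z$. By (3) and Lelong's lower bound for areas, each of these divisors has infinite area in $\gamma U$. Since $\psi_k\to\psi$ in $L^1_{\rm loc}$, and the negative part of $dd^c\psi_k$ has bounded mass, \eqref{flux} gives $k\mathfrak d\to+\infty$. So $\mathfrak d>0$.

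Let $\sigma_j=\sigma\circ\gamma^{-j}$. The form $dd^c(\sigma_j\omega)$ is supported in $\overline{E_j}$, and
\[
\int dd^c(\sigma_j\omega)=\int(1-\sigma_{j+2})\,dd^c(\sigma_j\omega)=-\int dd^c\sigma_{j+2}\wedge\omega=\mathfrak d .
\]
The function $\log|h/h_\infty|^2$ tends to $0$ with its derivatives on $E_i$ as $i\to\infty$. Therefore
\[
\int_{\operatorname{div}h}\sigma_j\,\omega=\int\log|h|^2\,dd^c(\sigma_j\omega)-2\mathfrak d\log|h_\infty| .
\]
Apply Lemma \ref{local} to $\log|h|/(1-\log\sup_{E_j}|h|)$ on a ball of fixed radius containing $\overline{E_j}$. It bounds both the integral on the right and the area of $\operatorname{div}h$ in $E_j$, as required.
\end{proof}

\subsection{The functions on one factor}

\begin{lemma}\label{factor}
Let $S$ have a funnel, or be an Inoue surface of type $S^0$ or $S^+$. Fix a sufficiently large $K$ and a sufficiently small $\varepsilon>0$. For every large $k$ there is an integer $M_0\ge k^{20}$ such that the following holds for every positive multiple $M$ of $M_0$. Put $H=\varepsilon k^2$ and $\delta=e^{-KM}$.

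On a fixed covering $\widetilde S$ there are an open set $U$, a compact set $N\subset U$, holomorphic maps $Z:U\to\C^d$ and $f:U\to\C$, a locally Lipschitz function $u:U\to[-H,0]$, a smooth function $\chi:U\to[0,1]$, and numbers $V,\Lambda$ with these properties.
\begin{enumerate}
\item[(i)] $\supp u\cap\supp\chi\subset N$ and $N_{3r}\subset U$. For a funnel, $V=1$, $\Lambda=1/k$ and $\vol(N_r)\le Ck$. For an Inoue surface, $k\le V\le k^{24}$, $\Lambda=(\log k)^2$ and $\vol(N_r)\le CV\log k$.
\item[(ii)] $|du|\le e^{3k}$, $\ |d\chi|+|dd^c\chi|\le C\min(1,\Lambda)$, and
\[
dd^cu\ge-\min\{\tfrac12,\ C(\Lambda|u|+k^{-60})\}\,\omega .
\]
\item[(iii)] $|f|\le1$, and $|f|\le\delta/4$ within distance $r$ of $\{\chi<1\}$.
\item[(iv)] $|Z|\le e^M$, and $|Z(p)-Z(p')|\ge\delta/4$ for distinct points $p,p'$ of $\{|f|\ge\delta/2\}$ in the same orbit.
\item[(v)] $\displaystyle\int_{N\cap\{|f|\ge e^{-M}\}}(\omega+dd^cu)\wedge\omega\ge cVk^2$.
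\item[(vi)] Let $h=af-\delta+Q(Z)$, where $|a|\le1$ and $Q$ is a polynomial with $|Q(\zeta)|\le\delta/4$ for $|\zeta|\le e^M$. If $|a|\ge e^{-M}$, then $\operatorname{div}h$ has area at least $cVM$ in the interior of $N\cap\{u=-H\}$. For a funnel, its area in $N$ is at most $CM$ for every such $h$.
\item[(vii)] For $h$ as in {\rm(vi)} and $p\in N$, we have $\sup_{B(p,r)}|h|\ge\delta/2$.
\end{enumerate}
Here $r$ is fixed before $k$, and $C,c$ do not depend on $k,M$. For an Inoue surface, $r$ can be any small positive number. For a funnel, {\rm(i)--(vi)} hold for every $r>0$, and {\rm(vii)} holds for every large $r$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $S$ has a funnel.} We keep its $U$ and $Z$. We claim that there are a constant $C_5\ge5$, an integer $M_1\ge k$ and a holomorphic $f_0$ on $U$, with $|f_0|\le|Z|$ and a zero in every layer of $U$, such that
\begin{equation}\label{f0}
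\begin{gathered}
\vol\big(\{|f_0|<e^{-M_1}\}\cap(\gamma^kU\setminus\gamma^{4k}U)\big)\le e^{-4k},\\
|f_0|\le e^{-(K+1)M_1}\quad\text{on }\gamma^{C_5k}U .
\end{gathered}
\end{equation}

In case (A) let $f_0$ be the eigenfunction. Some negative power $|f_0|^{-\alpha}$ is integrable on $E_1$, so the volume in \eqref{f0} is at most $Ck(e^{-M_1}|\mu|^{-4k})^\alpha$. We take for $M_1$ a large fixed multiple of $k$. The second condition holds for a large integer $C_5$, because $|f_0|\le e^{-2j}$ on $E_j$.

In case (B) write $\sup_{\gamma^{4k}U}|Z|=e^{-J}$, so that $J\geq8k$. Let $f_0$ be a component of $Z$ with $\sup_{\gamma^{4k}U}|f_0|\ge e^{-2J}$. By the maximum principle, $\sup_{E_j}|f_0|\ge e^{-2J}$ for $0\le j\le4k$. Lemma \ref{local}, applied to $J^{-1}\log|f_0|$, bounds the volume in \eqref{f0} by $Cke^{-\alpha M_1/J}$. We take $M_1=\lceil CkJ\rceil$ with $C$ large. On $\gamma^{5k}U$ we have $|Z|\le e^{-2^kJ}$, so $C_5=5$ works. The claim is proved.

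Put $M_0=k^{20}M_1$ and $f=f_0^{M/M_1}$. Then $|f|\le|Z|$, and \eqref{f0} holds for $(f,M)$. Let
\[
N=\gamma^k\overline U\setminus\gamma^{(C_5+2)k}U .
\]
Take a smooth $\rho$ with $\rho\circ\gamma=\rho+1$. Let $\chi$ be a fixed cut-off function of $\rho/k$, equal to $1$ outside $\gamma^{(C_5+1)k}U$ and to $0$ on $\gamma^{(C_5+2)k}U$. Finally let
\[
u=\beta\sum_{j=1}^k(j/k)^{120}\,\psi_k\circ\gamma^{-k-j},
\]
where $\beta$ is chosen so that $u=-H$ on $\gamma^{3k}U$. Then $\beta/\varepsilon$ lies between two absolute positive constants.

By \eqref{psik}, $|du|+|dd^cu|\le e^{3k}$ for large $k$. Moreover $dd^cu\ge0$ except on the layers $E_{k+j}$ with $1\le j\le k$. On such a layer,
\[
dd^cu\ge-C\beta(j/k)^{120}\omega,\qquad\text{and}\qquad|u|\ge c\beta j^2(j/k)^{120}\ \text{ if }j\ge2 .
\]
Treating $j\ge\sqrt k$ and $j<\sqrt k$ separately gives (ii), when $\varepsilon$ is small. Properties (i) and (iii) hold by construction. Property (iv) follows from $|f|\le|Z|$ and $|Z\circ\gamma|\le e^{-2}|Z|$. By \eqref{flux}, $\int dd^cu\wedge\omega=H\mathfrak d$. By \eqref{f0}, the set $\{|f|<e^{-M}\}$ contributes at most $Ce^{-k}$ to this integral. This gives (v).

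At a zero of $f$ we have $|h|\ge3\delta/4$, and this proves (vii). The limit $h_\infty=Q(0)-\delta$ has modulus between $3\delta/4$ and $5\delta/4$. Lemma \ref{area}, applied to $h/3$ with $j=k-1$, then gives the upper bound in (vi).

Suppose now that $|a|\ge e^{-M}$. By \eqref{f0}, $\sup_{E_{3k}}|f|\ge e^{-M}$, so $\sup_{E_{3k}}|h/3|\ge e^{-3M}$. By Lemma \ref{area}, the area of $\operatorname{div}h$ in $\gamma^{3k}U$ is at least $2\mathfrak dKM-4C_4M$. This is at least $M$ when $K$ is large. There are no zeros of $h$ in $\gamma^{C_5k}U$, so (vi) follows.

\textbf{Case 2: $S$ is an Inoue surface.} Take $\widetilde S=\HH\times\C$ and $Z=(z,w)$. For type $S^0$ we use the metric \eqref{otmetric} with $s=t=1$. For type $S^+$ there is a real constant $\varkappa$ such that every deck transformation has the form
\[
(z,w)\mapsto(\lambda z+a_1,\ w+a_2z+a_3),\qquad\lambda>0,\quad a_1,a_2\in\mathbb R,\quad\im a_3=\varkappa\log\lambda .
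\]
We use the invariant metric with unitary coframe
\[
e^1=\frac{dz}y,\qquad e^2=dw-(\im w-\varkappa\log y)\frac{dz}y ;
\]
see \cite{In} and \cite{TW2}. For both types, the proof of \eqref{sep} applies at the points where $y$, $y^{-1}$ and $|w|$ are at most $T$.

Let $M_0=k^{20}$, $R=k^6$ and $m=\lceil120\log k\rceil$. Define $T$ by $m^{-2}\theta_m(T)=H$, so that $m^2H\le T\le k^3$. Put $R'=R$ for type $S^0$ and $R'=R^2$ for type $S^+$. Let $V=R^2R'$, and
\[
\tau=T\min\{1,\quad y,\quad2\pm x/R,\quad2\pm\re w/R',\quad Y\pm\im w/R\},
\]
where $Y=2$ for type $S^0$ and $Y=2y$ for type $S^+$. Set
\begin{gather*}
U=\{y<K+4,\ \tau>\tfrac12\},\qquad N=\{y\le K+3,\ \tau\ge1\},\\
u=-m^{-2}\theta_m(\tau),\qquad f=e^{\sqrt{-1}Mz}.
\end{gather*}
Let $\chi$ be a fixed function of $y$, equal to $1$ for $y\le K+2$ and to $0$ for $y\ge K+3$.

On $U$ we have $|dz|\le Cy$. We have $|dw|\le CT^{1/2}$ for type $S^0$, and $|dw|\le CR$ for type $S^+$. In the latter case we also have
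\[
d(2Ry\pm\im w)=(2Ry\pm\im w\mp\varkappa\log y)\im e^1\pm\im e^2 .
\]
So Lemma \ref{cutoff} applies to $\tau$, with a constant independent of $k$. This gives (ii), and $N_{3r}\subset U$ for small $r$. For both types $\vol(U)\le CV\int_{1/(2T)}^{K+4}dy/y$, which gives (i). Property (iii) follows from $|f|=e^{-My}$, and (iv) from \eqref{sep}.

On the box
\[
G=\{|x|<R/2,\quad|\re w|<R'/2,\quad|\im w|<R/2,\quad\tfrac12<y<K+1\}
\]
we have $\tau=T\min(1,y)$. So $dd^cu\wedge\omega$ has mass at least $cm^{-2}TV\ge cHV$ on $G\cap\{y=1\}$. This is (v).

Let $e^{-M}\le|a|\le1$. The zeros of $af-\delta$ in the variable $z$ are spaced $2\pi/M$ apart on a line $y=y_0$, with $K-1\le y_0\le K$. On the circles of radius $1/M$ around them, $|af-\delta|\ge(3-e)\delta>\delta/4$. By Rouch\'e's theorem, $\operatorname{div}h\cap G$ contains at least $cMR$ disjoint graphs $z=z_j(w)$, and $|z_j'|\le C/M$ by Cauchy's estimate. Each graph has area at least $cRR'$, and lies in $\{y>1\}$, where $u=-H$. This is (vi).

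Finally, the values of $af-\delta$ at $z$ and at $z+\pi/M$ add up to $-2\delta$. One of them therefore has modulus at least $\delta$, which gives (vii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $d\omega_1=0$ on $S_1$ and $dd^c\omega_2=0$ on $S_2$, then all powers of $\omega_1+\omega_2$ are $dd^c$-closed. The mass in \eqref{bm} is then constant.

Suppose now that neither surface is K\"ahler, and that $X=S_1\times S_2$ satisfies \eqref{bm}. We may pass to minimal models, by \cite{GL}, and then to finite unramified coverings, by Section 2.1. By Lemma \ref{list}, after exchanging the factors if necessary, we are in one of two cases:
\begin{enumerate}
\item[I.] both surfaces have funnels;
\item[II.] $S_2$ is an Inoue surface of type $S^0$ or $S^+$, and $S_1$ is as in Lemma \ref{factor}.
\end{enumerate}
Apply Lemma \ref{factor} to both factors, with the same $K,\varepsilon,r,k,M$. We take $r$ large in case I and small in case II. We mark the resulting objects by the indices $1$ and $2$. Put $\omega=\omega_1+\omega_2$ and $N=N_1\times N_2$; here $N_1,N_2$ denote the compact sets of the two factors. By (i), $N$ is covered by at most $A$ balls of radius $r$ centred in $N$, where
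\[
A=Ck^2\ \text{ in case I},\qquad A=CV_1V_2\,k\log k\le k^{50}\ \text{ in case II}.
\]

Let $P=f_1f_2-\delta$ and $Z=(Z_1,Z_2)$ on $U_1\times U_2$. Where $|P|\le\delta/2$, both $|f_1|$ and $|f_2|$ are at least $\delta/2$. So by (iv), Lemma \ref{generic} applies with $(K+1)M$ in place of $L$. It gives $P'=P+Q(Z)$, with $|Q|\le\delta/4$. Define
\[
D=\frac1M\operatorname{div}P',\qquad g=\frac{\chi_1\chi_2}M\log|P'/3|^2,\qquad v=\max(u_1,2u_2).
\]
Then $g,v\le0$ and $\supp g\cap\supp v\subset N$. There is a constant $\ell$, independent of $k$, such that each orbit has at most $n$ points in $N\cap\{g\le-\ell\}$.

Within distance $r$ of $\{\chi_1\chi_2<1\}$ we have $|P'+\delta|\le\delta/2$, by (iii). There $M^{-1}\log|P'/3|^2$ is pluriharmonic and uniformly bounded. Hence $dd^cg=[D]+\Theta$ on the $2r$-neighbourhood of $N$, with $|\Theta|\le C/k$ in case I and $|\Theta|\le C$ in case II. By (vii) for the second factor, $\sup g\ge-C$ on every ball of radius $r$ centred in $N$. By (ii), $v$ is $\omega$-psh and
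\[
dd^cv\ge-C(\Lambda|v|+k^{-60})\,\omega,
\]
where $\Lambda=1/k$ in case I and $\Lambda=(\log k)^2$ in case II.

For large $k$, the hypotheses of Theorem \ref{key} therefore hold with $L=4k$ and
\[
\nu=k^{-7/4},\ \ \eta=k^{-1/2}\ \text{ in case I},\qquad\nu^{-1}=A(\log k)^3,\ \ \eta=1\ \text{ in case II}.
\]
In case II we use the bound $\int_{D\cap N}\omega^3\le CA$. In case I we have $\omega^3=3\omega_1^2\wedge\omega_2+3\omega_1\wedge\omega_2^2$. Fubini's theorem and the upper bound in (vi), applied to the slices of $P'$ in each direction, then give $\int_{D\cap N}\omega^3\le Ck$. In both cases \eqref{keyineq} becomes
\begin{equation}\label{upper}
\int_{D\cap N}(\omega+dd^cv)\wedge\omega^2\le CV_1V_2\,k^{7/4}.
\end{equation}

Let $W$ be the interior of $N_2\cap\{u_2=-H\}$. On $U_1\times W$ we have $v=u_1$. By positivity and Fubini's theorem, the left side of \eqref{upper} is at least
\[
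\frac1M\int_{p\in N_1}\Big(\int_{W\cap\,\operatorname{div}P'(p,\cdot)}\omega_2\Big)\,(\omega_1+dd^cu_1)\wedge\omega_1 .
\]
When $u_1$ is not smooth, this follows by uniform approximation, since the divisors of the functions $P'(p,\cdot)$ depend continuously on $p$.

By (vi), the inner integral is at least $cV_2M$ whenever $|f_1(p)|\ge e^{-M}$. By (v), the whole expression is then at least $cV_1V_2k^2$. This contradicts \eqref{upper} for large $k$, and the theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{AGL} D. Angella, V. Guedj and C. H. Lu, \emph{Plurisigned hermitian metrics}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{BGL} S. Boucksom, V. Guedj and C. H. Lu, \emph{Volumes of Bott--Chern classes}, arXiv:2406.01090.

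\bibitem{C} P. Cherrier, \emph{\'Equations de Monge--Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. 111 (1987), 343--385.

\bibitem{Chi} I. Chiose, \emph{On the invariance of the total Monge--Amp\`ere volume of Hermitian metrics}, arXiv:1609.05945.

\bibitem{CS} M. Cornalba and B. Shiffman, \emph{A counterexample to the ``transcendental Bezout problem''}, Ann. of Math. 96 (1972), 402--406.

\bibitem{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{Dl} G. Dloussky, \emph{Structure des surfaces de Kato}, M\'em. Soc. Math. France 14 (1984).

\bibitem{G} P. Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris 285 (1977), 387--390.

\bibitem{GL} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 2: Bounds on Monge--Amp\`ere volumes}, Algebr. Geom. 9 (2022).

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

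\bibitem{In} M. Inoue, \emph{On surfaces of class ${\rm VII}_0$}, Invent. Math. 24 (1974), 269--310.

\bibitem{Ka} Ma. Kato, \emph{Compact complex manifolds containing ``global'' spherical shells, I}, Proc. Int. Symp. Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 45--84.

\bibitem{Li} X. Li, \emph{Monge--Amp\`ere type equations on compact Hermitian manifolds with bounded mass property}, arXiv:2601.13446.

\bibitem{OT} K. Oeljeklaus and M. Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier 55 (2005), 161--171.

\bibitem{OV} L. Ornea and M. Verbitsky, \emph{Oeljeklaus--Toma manifolds admitting no complex subvarieties}, Math. Res. Lett. 18 (2011), 747--754.

\bibitem{Te} A. Teleman, \emph{Projectively flat surfaces and Bogomolov's theorem on class ${\rm VII}_0$ surfaces}, Internat. J. Math. 5 (1994), 253--264.

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{The complex Monge--Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010), 1187--1195.

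\bibitem{TW2} V. Tosatti and B. Weinkove, \emph{The Chern--Ricci flow on complex surfaces}, Compos. Math. 149 (2013), 2101--2138.

\bibitem{W} C. T. C. Wall, \emph{Geometric structures on compact complex analytic surfaces}, Topology 25 (1986), 119--153.

\bibitem{XZ} M. Xia and K. Zhang, \emph{A counterexample to the bounded mass property}, arXiv:2608.21053.

\end{thebibliography}
\end{document}
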